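\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The sign of the sixth-order $Q$-curvature]{A short proof of the positivity and non-positivity results for the sixth-order $Q$-curvature in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $m\ge4$ and let $g$ be a conformally Euclidean metric on $\R^n$ with $Q_g^{(2m)}\ge0$. Under a condition at infinity, V\'etois and Zeitler proved that $Q_g^{(6)}>0$ if $2m\le n\le4m-6$, and they gave counterexamples for all $n$ above an explicit number $N_m$. We give a short proof of both theorems. When $(n-6)/(n-2m)$ is an integer, the relevant power of the conformal factor is an average of standard bubbles, and $Q_g^{(6)}$ is a positive multiple of the third moment of a nonnegative random variable. Polynomial interpolation gives the remaining cases, including $n=2m$. Positivity then follows from a single estimate, and the counterexamples are sums of two bubbles.
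\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

Consider a metric $g=\varphi^2|dx|^2$ on $\R^n$, with $\varphi$ smooth and positive. For each positive integer $k\le n/2$, its $Q$-curvature of order $2k$ is
\begin{equation}\label{defQ}
Q_g^{(2k)}=\begin{cases}\dfrac{2}{n-2k}\,\varphi^{-\frac{n+2k}{2}}(-\Delta)^k\varphi^{\frac{n-2k}{2}}&\text{if }n>2k,\\[2mm]\varphi^{-n}(-\Delta)^k\ln\varphi&\text{if }n=2k\end{cases}
\end{equation}
(see Branson~\cite{B} and Graham, Jenne, Mason, and Sparling~\cite{GJMS}). The round sphere has constant $Q$-curvatures. For $n>2k$, this is the classical equation of the \emph{bubbles},
\begin{equation}\label{bubble}
(-\Delta)^k\big(\varepsilon^2+|x|^2\big)^{k-\frac n2}=4^k\Big(\frac n2-k\Big)_{2k}\,\varepsilon^{2k}\big(\varepsilon^2+|x|^2\big)^{-k-\frac n2},
\end{equation}
valid wherever $\varepsilon^2+|x|^2>0$. Here and below, $(c)_j:=c(c+1)\dotsm(c+j-1)$.

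\smallskip
Does $Q_g^{(2m)}\ge0$ force the curvatures of lower order to be positive? Gursky and Malchiodi~\cite{GM} obtained a result of this kind for $m=2$ on closed manifolds. On $\R^n$, the orders $2$ and $4$ were treated by Li and Xu~\cite{LX} for $n>2m$ and by Li, Wei, and Xu~\cite{LWX} for $n=2m$. V\'etois and Zeitler~\cite{VZ} discovered that at order $6$ the answer depends on the dimension. Their hypothesis is the following.
\begin{itemize}
\item[(A)] When $n>2m$, there are $c>0$ and $s\in(-2m,0)$ such that $Q_g^{(2m)}(x)\ge c|x|^s$ for large $|x|$. When $n=2m$, both $Q_g^{(2)}$ and $Q_g^{(n)}$ are nonnegative outside some ball, and $Q_g^{(n)}\not\equiv0$.
\end{itemize}

Like~\cite{VZ}, we start from the known integral representation of $\varphi$. Suppose that (A) holds and $Q_g^{(2m)}\ge0$. Then a suitable positive multiple $\mu$ of the nonzero measure $Q_g^{(2m)}\varphi^{(n+2m)/2}dy$ satisfies, for all $x\in\R^n$,
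\begin{align}
\varphi(x)^{\frac{n-2m}2}&=\int_{\R^n}|x-y|^{2m-n}\,d\mu(y)&&\text{if }n>2m,\label{rep1}\\
\ln\varphi(x)&=\int_{\R^n}\ln\frac{|y|}{|x-y|}\,d\mu(y)+C\quad\text{and}\quad\mu(\R^n)\le2&&\text{if }n=2m,\label{rep2}
\end{align}
where $C$ is a constant. For \eqref{rep2}, see \cite[Lemma~3.7 and Theorem~3.8]{LWX}. Formula \eqref{rep1} is \cite[Theorem~2.6]{LX}, which is stated for $Q_g^{(2m)}>0$. To cover $Q_g^{(2m)}\ge0$, apply that theorem to the bubble $U=(1+|x|^2)^{m-n/2}$ and to $\varphi^{(n-2m)/2}+U$, and subtract. By \eqref{bubble}, both functions define metrics with $Q^{(2m)}>0$ that satisfy (A).

\smallskip
We prove the two theorems of~\cite{VZ}. The first gives positivity.

\begin{theorem}\label{Th1}
Let $m\ge4$ and $2m\le n\le4m-6$. Every conformally Euclidean metric $g$ on $\R^n$ that satisfies {\rm(A)} and $Q_g^{(2m)}\ge0$ has $Q_g^{(6)}>0$ everywhere.
\end{theorem}

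The second shows that positivity fails in high dimensions. It involves the polynomial
\begin{align}\label{gamma}
\gamma_m(n):={}&(n-2m+2)(n-3m+3)(n-4m+6)(n-5m+4)^2\nonumber\\
&-4(m-1)(m-2)(n-2m+4)(3n-8m+6)(2n-5m+3),
\end{align}
which appears in~\cite{VZ} in its expanded form
\begin{align*}
&n^5-19(m-1)n^4+(117m^2-212m+92)n^3\\
&\quad-(337m^3-851m^2+652m-140)n^2\\
&\quad+2(m-1)(241m^3-518m^2+264m-24)n\\
&\quad-4m(m-1)(70m^3-187m^2+133m-24).
\end{align*}

\begin{theorem}\label{Th2}
Let $m\ge4$ and let $N_m$ denote the largest real root of $\gamma_m$. In each dimension $n>N_m$, some conformally Euclidean metric $g$ on $\R^n$ has $Q_g^{(6)}(0)<0$, has $Q_g^{(2m)}$ bounded between two positive constants, and extends smoothly to $\Sp^n$ through stereographic projection. If $\Lambda\simeq10.55$ denotes the largest real root of $X^4-17X^3+83X^2-171X+140$, then $N_m<\Lambda m$ for every $m\ge4$, and $N_m/m\to\Lambda$ as $m\to\infty$.
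\end{theorem}

The proof in~\cite{VZ} applies the Laplacian three times to the integral representation. This produces a cubic integrand with eight terms if $n>2m$ and another with twenty-three terms if $n=2m$. The negative terms are then controlled separately in three ranges of $n$. Liu, Sun, and Zhang~\cite{LSZ} have since improved both dimensional thresholds and bounded $Q_g^{(6)}$ from below by a multiple of $(Q_g^{(2)})^3$. Their work builds on the formula of~\cite{VZ} and on Theorem~\ref{Th1}. We do not reprove their improved thresholds.

\smallskip
In our proof, the only derivative computation is \eqref{bubble}. If $t=(n-6)/(n-2m)$ is an integer, then $\varphi^{(n-6)/2}$ is the $t$-th power of the potential \eqref{rep1}, and such a power is an average of bubbles. This yields the moment formula of Section~\ref{Sec2}. In Section~\ref{Sec3}, we write that moment as a sum of three terms that make sense for real $t$. The hypothesis $n\le4m-6$ means $t\ge2$, and in this range one term dominates. The dimension $n=2m$ is the limit $t\to\infty$. In Section~\ref{Sec4}, we evaluate the same moment for a two-point distribution and obtain Theorem~\ref{Th2}. The method also gives positivity at all orders when $2m\le n\le2m+2$ (Remark~\ref{Rem}).

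\smallskip
We close with the sources of the ideas. The squared distances $|Y_i-Y_j|^2$ below are the variables $Z_{i,j}$ of~\cite{VZ}, which go back to~\cite{LX}. The choice of two points with unequal weights is also from~\cite{VZ}. The averaging identity \eqref{feynman} is Feynman's parameter formula~\cite{F}, that is, a Dirichlet average in the sense of Carlson~\cite{C}. Its analogue for $n=2m$ is the identity of Cifarelli and Regazzini~\cite{CR}. The orthogonal decomposition in Section~\ref{Sec3} is Hoeffding's~\cite{H}. Positivity for all integer exponents and for all real exponents above a threshold is a pattern familiar from the work of FitzGerald and Horn~\cite{FH} on Hadamard powers.

\section{A moment formula for $Q_g^{(6)}$}\label{Sec2}

Fix $n\ge8$ and put
$$b:=\frac{n-6}2,\qquad D_z(h):=1-2\langle h,z\rangle+|h|^2|z|^2\quad\text{for }h,z\in\R^n.$$
Given a random vector $Y$ in $\R^n$ with $\E|Y|^6<\infty$ and a parameter $a\ge0$, define
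$$\Phi_a:=\begin{cases}\big(\E D_Y^{-a}\big)^{b/a}&\text{if }a>0,\\\exp(-b\,\E\ln D_Y)&\text{if }a=0,\end{cases}\qquad I_Y(a):=\frac1{64}(-\Delta)^3\Phi_a(0).$$
In this definition, functions of $h$ stand for their Taylor polynomials of order six at $h=0$, and $\E$ acts on the coefficients. The coefficients of $D_Y^{-a}$ and $\ln D_Y$ are polynomials of degree at most six in $Y$, so they are integrable.

\smallskip
For $a>0$, let $Y_1,Y_2,\dotsc$ be copies of $Y$, and let $T_1,T_2,\dotsc$ be gamma variables of shape $a$ and scale $1$, all independent. Thus $\E T_i^j=(a)_j$. We set
$$G_{ij}:=T_iT_j|Y_i-Y_j|^2\ge0.$$

\begin{proposition}\label{Pr}
Let $Y$, $I_Y$ and $G_{ij}$ be as above.
\begin{itemize}
\item[(i)] The function $I_Y$ is a polynomial in $a\in[0,\infty)$.
\item[(ii)] If $t=b/a$ is a positive integer, then
$$I_Y(a)=\E S^3,\qquad\text{where }S:=\sum_{1\le i<j\le t}G_{ij}.$$
\item[(iii)] Let $4\le m\le n/2$, and let $g$ satisfy {\rm(A)} and $Q_g^{(2m)}\ge0$. For each $x\in\R^n$, there is a random vector $Y$ with $\E|Y|^6<\infty$, not almost surely constant, such that
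\begin{equation}\label{QI}
Q_g^{(6)}(x)=\frac{64}b\,\varphi(x)^{-6}\,I_Y\Big(\frac{n-2m}2\Big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) To order six in $h$, the binomial, logarithmic and exponential series give, for all $a\ge0$,
$$\Phi_a=\sum_{j=0}^6\frac{b(b-a)\dotsm(b-(j-1)a)}{j!}\,w_a^j,\qquad w_a:=\sum_{j=1}^6\frac{(a+1)_{j-1}}{j!}\,\E(1-D_Y)^j.$$
These expressions are polynomial in $a$.

\smallskip
(ii) The sum $\tau:=T_1+\dotsb+T_t$ is a gamma variable of shape $ta=b$. By the standard beta--gamma property, it is independent of the vector of weights $\pi_i:=T_i/\tau$. Fix $z_1,\dotsc,z_t\in\R^n$. Since $\E e^{-T_i(D-1)}=D^{-a}$ and $\E e^{-\tau(D-1)}=D^{-b}$ for $D>0$, we have for small $h$
\begin{equation}\label{feynman}
\prod_{i=1}^tD_{z_i}^{-a}=\E\exp\Big(-\tau\Big(\sum_{i=1}^t\pi_iD_{z_i}-1\Big)\Big)=\E\Big(\sum_{i=1}^t\pi_iD_{z_i}\Big)^{-b}.
\end{equation}
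Put $\xi:=\sum\pi_iz_i$, $\eta:=\sum\pi_i|z_i|^2$, and
$$\delta:=\eta-|\xi|^2=\sum_{i<j}\pi_i\pi_j|z_i-z_j|^2.$$
If $\eta>0$, then
$$\sum_i\pi_iD_{z_i}(h)=1-2\langle h,\xi\rangle+\eta|h|^2=\eta\Big(\frac{\delta}{\eta^2}+\Big|h-\frac\xi\eta\Big|^2\Big).$$
So the function under the last expectation in \eqref{feynman} is a bubble. By \eqref{bubble} with $k=3$, its image under $(-\Delta)^3$ takes the value $64(b)_6\delta^3$ at $h=0$. This is trivially true if $\eta=0$ as well. The weights range over a compact simplex, so we may differentiate under the expectation. Using $(b)_6=\E\tau^6$ and independence, we get
$$\frac1{64}(-\Delta)^3\Big(\prod_{i=1}^tD_{z_i}^{-a}\Big)(0)=\E\big(\tau^2\delta\big)^3=\E\Big(\sum_{i<j}T_iT_j|z_i-z_j|^2\Big)^3.$$
Now substitute $z_i=Y_i$ and average, noting that $\Phi_a=\E\prod_{i=1}^tD_{Y_i}^{-a}$.

\smallskip
(iii) Let $a=(n-2m)/2$ and $z(y):=(y-x)/|y-x|^2$, so that
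$$|x+h-y|^2=|x-y|^2D_{z(y)}(h).$$
If $a>0$, take for the law of $Y$ the image under $z$ of the probability measure $\varphi(x)^{-a}|x-y|^{-2a}d\mu(y)$. If $a=0$, take the image of $\mu/2$, and place the remaining mass $1-\mu(\R^n)/2\ge0$ at the origin, where $D_0\equiv1$. Since $\mu$ is nonzero and has no atoms, $Y$ is not almost surely constant.

The density of $\mu$ is locally bounded, $\int|x-y|^{-2a}d\mu(y)$ is finite, and $2a+6<n$. Hence $\E|Y|^6<\infty$, and \eqref{rep1} and \eqref{rep2} can be differentiated six times under the integral sign. Both formulas then say that $\varphi(x+h)^b=\varphi(x)^b\,\Phi_a(h)$ to order six in $h$. With \eqref{defQ}, this gives \eqref{QI}.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{Sec3}

We show that, for every random vector $Y$ with $\E|Y|^6<\infty$,
\begin{equation}\label{key}
I_Y(a)\ge\frac5{16}\,b(b-a)(a+1)^2(a+2)^2\,\E|Y_1-Y_2|^6\qquad\text{if }0\le a\le\frac b2.
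\end{equation}
For $a=(n-2m)/2$, the condition $0\le a\le b/2$ is exactly $2m\le n\le4m-6$. So Theorem~\ref{Th1} follows from \eqref{key} and Proposition~\ref{Pr}(iii).

\begin{proof}[Proof of \eqref{key}]
By Proposition~\ref{Pr}(i), both sides are continuous in $a$, so we may assume $a>0$. Write $t:=b/a$, $r:=t-2$, and $W_i:=(T_i,Y_i)$. Let $\bar G:=\E G_{12}$ and $G_i:=\E[G_{ij}\,|\,W_i]$, where $j\ne i$. For $i,j\ge3$, define
\begin{align*}
M&:=G_{12}+r(G_1+G_2)+\tbinom r2\bar G,\\
L_i&:=(G_{1i}-G_1)+(G_{2i}-G_2)+(r-1)(G_i-\bar G),\\
H_{ij}&:=G_{ij}-G_i-G_j+\bar G.
\end{align*}
All these variables have finite third moments.

Suppose first that $t$ is an integer and $t\ge2$. Then
$$S=M+\sum_{3\le i\le t}L_i+\sum_{3\le i<j\le t}H_{ij}.$$
The term $M$ depends only on $W_1$ and $W_2$. The term $L_i$ has mean zero in $W_i$, and $H_{ij}$ has mean zero in $W_i$ and in $W_j$ separately. The terms of the sum are therefore orthogonal conditionally on $(W_1,W_2)$. By symmetry, $\E S^3=\binom t2\E[G_{12}S^2]$, so Proposition~\ref{Pr}(ii) gives
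\begin{equation}\label{three}
I_Y(a)=\binom t2\Big(\E\big[G_{12}M^2\big]+r\,\E\big[G_{12}L_3^2\big]+\binom r2\bar G\,\E H_{34}^2\Big).
\end{equation}

The right-hand side of \eqref{three} makes sense for every $a>0$. It is a polynomial in $a$ and $b/a$, because
$$G_i=aT_i\,\E\big[|Y_i-Y_j|^2\,\big|\,Y_i\big],\qquad\bar G=a^2\,\E|Y_1-Y_2|^2,\qquad\E T_i^j=(a)_j.$$
Thus the two sides of \eqref{three} are rational functions of $a$ that agree at $a=b/2,b/3,\dotsc$. It follows that \eqref{three} holds for all $a>0$.

Now let $a\le b/2$, that is, $r\ge0$. The middle term in \eqref{three} is nonnegative. Since $\binom r2\ge-\frac18$, we have $M\ge G_{12}-\frac18\bar G$, and hence
$$M^2\ge G_{12}^2-\tfrac14\bar G\,G_{12}.$$
Indeed, this follows by squaring when $G_{12}\ge\frac18\bar G$, and otherwise the right-hand side is nonpositive. Moreover, $\E H_{34}^2\le\E G_{12}^2$, because $H_{34}$ is orthogonal to $G_{34}-H_{34}$. Finally, $\bar G\,\E G_{12}^2\le\E G_{12}^3$ by H\"older's inequality. Therefore
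$$I_Y(a)\ge\binom t2\Big(\E G_{12}^3-\Big(\frac14+\frac18\Big)\bar G\,\E G_{12}^2\Big)\ge\frac58\binom t2\E G_{12}^3.$$
This is \eqref{key}, since $\binom t2=b(b-a)/(2a^2)$ and $\E G_{12}^3=(a)_3^2\,\E|Y_1-Y_2|^6$.
\end{proof}

\begin{remark}\label{Rem}
The following by-product is not needed for the theorems. Section~\ref{Sec2} applies to any order $2k<2m$ after replacing $6$ by $2k$, $64$ by $4^k$, and cubes by $k$-th powers, so that $b=(n-2k)/2$. If $t=b/a$ is an integer and $t\ge2$, then
$$I_Y(a)=\E S^k\ge\binom t2\E G_{12}^k=\frac12\,b(b-a)(a+1)_{k-1}^2\,\E|Y_1-Y_2|^{2k}.$$
Letting $t\to\infty$ through the integers gives the same lower bound for $I_Y(0)$. Thus (A) and $Q_g^{(2m)}\ge0$ imply $Q_g^{(2k)}>0$ whenever $n=2m$ or $n-2m$ divides $2(m-k)$. In particular, all the curvatures of lower order are positive when $2m\le n\le2m+2$.
\end{remark}

\section{Proof of Theorem~\ref{Th2}}\label{Sec4}

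\noindent\emph{Step 1: a two-point distribution.}
Let $e_1:=(1,0,\dotsc,0)$ and $\theta\in(0,1)$. Let $Y$ equal $e_1$ with probability $\theta$ and $-e_1$ otherwise, and put $\sigma:=\theta(1-\theta)$.

Suppose that $t=b/a$ is an integer. Let $K$ be the number of indices $i\le t$ with $Y_i=e_1$, and put $\kappa:=aK$. Then $S=4T_+T_-$, where $T_\pm$ is the sum of those $T_i$, $i\le t$, for which $Y_i=\pm e_1$. Given the $Y_i$, the variables $T_+$ and $T_-$ are independent gamma variables of shapes $\kappa$ and $b-\kappa$ (shape zero meaning the constant $0$). Hence
$$I_Y(a)=64\,\E\big[(\kappa)_3(b-\kappa)_3\big].$$
Set $P_j:=(\kappa-ja)(b-\kappa-ja)=P_0-ja(b-ja)$. Then
$$(\kappa)_3(b-\kappa)_3=P_0(P_0+b+1)(P_0+2b+4)=P_0\big(c_1+c_2P_1+P_1P_2\big),$$
where
$$c_1:=(a+1)(a+2)(b-a+1)(b-a+2),\qquad c_2:=(a+1)(3b-5a+5).$$
To check the second equality, compare the two monic quadratics in $P_0$ through their linear coefficients and their values at $\kappa=a$.

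The number $a^{-2j}P_0\dotsm P_{j-1}$ counts the ordered choices of $j$ distinct indices with $Y_i=e_1$ and $j$ distinct indices with $Y_i=-e_1$. Its mean is $t(t-1)\dotsm(t-2j+1)\sigma^j$. Therefore
$$I_Y(a)=64\,b(b-a)\,\sigma\Big(c_1+(b-2a)(b-3a)\big(c_2\sigma+(b-4a)(b-5a)\sigma^2\big)\Big).$$
Both sides are polynomials in $a$, so this formula holds for all $a\ge0$. From now on, $a=(n-2m)/2$, and the formula reads
\begin{equation}\label{twopoint}
I_Y(a)=16\,b(m-3)\,\sigma\big(\alpha_0-\alpha_1\sigma+\alpha_2\sigma^2\big),
\end{equation}
with
\begin{align*}
\alpha_0&:=(m-1)(m-2)(n-2m+2)(n-2m+4),\\
\alpha_1&:=(n-2m+2)(n-3m+3)(n-4m+6)(n-5m+4),\\
\alpha_2&:=(n-3m+3)(n-4m+6)(3n-8m+6)(2n-5m+3).
\end{align*}
By \eqref{gamma}, the discriminant is
$$\alpha_1^2-4\alpha_0\alpha_2=(n-2m+2)(n-3m+3)(n-4m+6)\,\gamma_m(n).$$

The polynomial $\gamma_m$ is monic, and \eqref{gamma} shows that $\gamma_m(5m-4)<0$. So $N_m>5m-4$. For $n>N_m$, all the linear factors above are positive, and so is the discriminant. The quadratic in \eqref{twopoint} is then negative at
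$$\sigma=\frac{\alpha_1}{2\alpha_2}=\frac12\cdot\frac{n-2m+2}{2n-5m+3}\cdot\frac{n-5m+4}{3n-8m+6}.$$
The last two fractions lie in $(0,1)$ and $(0,\frac12)$, respectively, so this value of $\sigma$ lies in $(0,\frac14)$. We can therefore fix $\theta\in(0,1)$ such that $I_Y(a)<0$.

\smallskip
\noindent\emph{Step 2: the metric.}
For $\varepsilon>0$, let $g_\varepsilon:=u_\varepsilon^{2/a}|dx|^2$, where
$$u_\varepsilon(x):=\theta\big(\varepsilon^2+|x-e_1|^2\big)^{-a}+(1-\theta)\big(\varepsilon^2+|x+e_1|^2\big)^{-a}.$$
As $\varepsilon\to0$, the function $u_\varepsilon$ converges smoothly near the origin to $\E D_Y^{-a}$. Hence $Q_{g_\varepsilon}^{(6)}(0)\to\frac{64}bI_Y(a)<0$. Fix $\varepsilon$ so small that $Q_{g_\varepsilon}^{(6)}(0)<0$.

The function $u_\varepsilon$ is comparable to $(1+|x|^2)^{-a}$. By \eqref{bubble} with $k=m$, the function $(-\Delta)^mu_\varepsilon$ is comparable to $(1+|x|^2)^{-a-2m}$. So $Q_{g_\varepsilon}^{(2m)}$ lies between two positive constants. Moreover, the positive functions $(\varepsilon^2+|x\mp e_1|^2)/(1+|x|^2)$ are smooth and equal to $1$ at infinity, as the inversion $x\mapsto x/|x|^2$ shows. Thus $(1+|x|^2)^au_\varepsilon$ extends to a smooth positive function on $\Sp^n$, and $g_\varepsilon$ extends to a smooth metric there.

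\smallskip
\noindent\emph{Step 3: the size of $N_m$.}
The quartic in the theorem equals
$$(X-3)(X-4)(X-5)^2-4(3X-8)(2X-5).$$
On $[5,\infty)$, it has the sign of $f(X)-4$, where
$$f(X):=\frac{X-3}{3X-8}\cdot\frac{X-4}{2X-5}\cdot(X-5)^2.$$
Each factor increases, so $f$ increases strictly from $0$ to $\infty$. Hence $\Lambda>5$ and $f(\Lambda)=4$. In the same way, for real $n>5m$, the number $\gamma_m(n)$ has the sign of $F_m(n)-4(m-1)(m-2)$, where
$$F_m(n):=\frac{n-3m+3}{3n-8m+6}\cdot\frac{n-4m+6}{2n-5m+3}\cdot\frac{(n-2m+2)(n-5m+4)}{n-2m+4}\cdot(n-5m+4).$$
These four factors exceed $\frac{n-3m}{3n-8m}$, $\frac{n-4m}{2n-5m}$, $n-5m$, and $n-5m$, respectively. Indeed, after clearing denominators, the differences are $3(n-2m)$, $9(n-2m)$, $2(n+m+4)$, and $4$. So for $n\ge\Lambda m$ we have
$$F_m(n)>m^2f(n/m)\ge4m^2,$$
and thus $\gamma_m(n)>0$. This proves $N_m<\Lambda m$.

If $5<X<\Lambda$, then $m^{-2}F_m(Xm)\to f(X)<4$ as $m\to\infty$. For large $m$, this gives $\gamma_m(Xm)<0$ and so $N_m>Xm$. Hence $N_m/m\to\Lambda$, which completes the proof of Theorem~\ref{Th2}.\qed

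\end{document}
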